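\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\inv}{^{-1}}
\newcommand{\TO}{\mathrm{TOP}/\mathrm{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\title{On arc-analytic structures on topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map is arc-analytic if it sends real analytic arcs to real analytic arcs. We show that, in every dimension other than four, each homeomorphism of real analytic manifolds is a limit of homeomorphisms that are arc-analytic together with their inverses. Thus the arc-analytic classification of these manifolds is the topological one. In the same dimensions every topological manifold has an atlas with arc-analytic changes of coordinates. The approximating homeomorphisms are analytic outside a set of codimension three and have, at every point, Taylor expansions of any prescribed finite order. Neither property can be improved.
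\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

Let $M$ and $N$ be real analytic manifolds. Following Kurdyka \cite{K1}, we say that $f:M\to N$ is \emph{arc-analytic} if $f\circ\gamma$ is analytic for each analytic arc $\gamma$ in $M$. By an \emph{arc-analytic isomorphism} we mean a homeomorphism $f$ such that $f$ and $f\inv$ are both arc-analytic. The changes of coordinates in Kuo's classification of real singularities \cite{Kuo} are of this kind. See \cite{FKP} for inverse function theorems for such maps.

When the graph of $f$ is subanalytic, arc-analyticity is well understood locally. The map becomes analytic after local blowings-up \cite{BM}, \cite{Pa}, and Kurdyka and Parusi\'nski \cite{KP} proved that the set of points at which it is not analytic is arc-symmetric. Outside the subanalytic class there are examples of pathological functions \cite{BMP}, \cite{K2}, \cite{K3}.

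In this paper we consider the global problem: how much of the structure of a manifold is determined by its topology and its analytic arcs? The answer is that, in dimensions other than four, the arcs add no invariant to the topology.

We need two definitions. A map $f$ is \emph{$r$-regular} if for every point $x$ there is an analytic map $g$, defined near $x$, such that $f(y)=g(y)+O(|y-x|^{r+1})$ in local coordinates. An analytic map $\pi:Z\to M$ \emph{lifts arcs} if every germ of analytic arc in $M$ is of the form $\pi\circ\tilde\gamma$, where $\tilde\gamma$ is a germ of analytic arc in $Z$.

\begin{thm}\label{main}
Let $h:M\to N$ be a homeomorphism of real analytic manifolds of dimension $n\ne4$. Let $\varepsilon:M\to(0,\infty)$ be continuous, let $r\ge1$, and fix a metric on $N$. Then there is an arc-analytic isomorphism $f:M\to N$ such that $\dist(f(x),h(x))<\varepsilon(x)$ for all $x\in M$. Moreover, $f$ can be chosen so that:
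\begin{enumerate}
\item[(a)] there is a closed set $K\subset M$, homeomorphic to a polyhedron of dimension at most $n-3$, such that $f:M\setminus K\to N\setminus f(K)$ is an analytic isomorphism;
\item[(b)] $f$ and $f\inv$ are $r$-regular;
\item[(c)] there are an analytic manifold $Z$ and an analytic map $\pi:Z\to M$, which is an isomorphism over $M\setminus K$, such that $f\circ\pi$ is analytic and both $\pi$ and $f\circ\pi$ lift arcs.
\end{enumerate}
\end{thm}

The construction does not need a smooth structure on the source. This gives our second result.

\begin{thm}\label{atlas}
Let $r\ge 1$. Every topological manifold of dimension $n\ne4$ has an atlas whose changes of coordinates are arc-analytic and $r$-regular.
\end{thm}

These are arc-analytic counterparts of Sullivan's theorems \cite{Su} on Lipschitz and quasiconformal structures. Unlike Lipschitz maps, arc-analytic maps satisfy the identity principle, so they cannot be corrected one chart at a time.

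The idea of the proof is as follows. We first make $h$ a diffeomorphism outside a skeleton, as Munkres \cite{Mu} did for piecewise differentiable maps. For this we use the theory of Kirby and Siebenmann \cite{KS}. We arrange that near each cell of the skeleton $h$ is analytic outside a very thin horn, which contains all the adjacent cells. The horn follows a curve with divergent Taylor series, so no analytic arc can approach the cell inside it. Infinitely many blowings-up push the horns to infinity. They turn $h$ into a diffeomorphism of non-compact manifolds, which we approximate by an analytic one. The idea of blowing up infinitely many times, in such a way that every analytic arc still lifts, comes from the examples in \cite{BMP}, \cite{K2}, \cite{K3}.

\subsection{Subanalytic case and sharpness}

The maps of Theorem \ref{main} cannot in general be subanalytic, and neither (a) nor (b) can be strengthened. This follows from the examples below and from the next proposition, which collects consequences of known results.

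\begin{prop}\label{sharp}
Let $f:M\to N$ be an arc-analytic isomorphism of compact analytic manifolds of dimension $n\ge5$.
\begin{enumerate}
\item If the graph of $f$ is subanalytic, then $M$ and $N$ are PL homeomorphic.
\item The same conclusion holds if $f$ is a diffeomorphism outside a closed set $K$ of dimension at most $n-4$.
\item If $f$ and $f\inv$ are $r$-regular for every $r$, then $f$ is an analytic isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim is due to Shiota and Yokoi \cite{SY}. For the second, the only obstruction to isotoping $f$ to a PL homeomorphism is a class in $H^3(M;\Z/2)$, see \cite[Essay IV]{KS}. Its restriction to $M\setminus K$ vanishes. By Alexander duality $H^3(M,M\setminus K;\Z/2)=0$, so the class is zero. In the third case all Gateaux differentials of $f$ and $f\inv$ are polynomials. Hence both maps are analytic by the theorem of Bochnak and Siciak \cite{BS}, cf. \cite[Section 3]{KP}.
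\end{proof}

We leave three questions open. The first is the case $n=4$, where the Lipschitz analogues of both theorems are false \cite{DS}. The second is whether Theorem \ref{main} holds for manifolds with arbitrary arc-analytic atlases. The third is whether PL homeomorphic analytic manifolds always admit a subanalytic arc-analytic isomorphism.

\subsection{Examples}

\begin{example}
For each $n\ge5$ there is a closed analytic manifold $M$ which is homeomorphic, but not PL homeomorphic, to the torus $T^n$, see \cite[\S15A]{Wa}, \cite{KS}. By Theorem \ref{main} there is an arc-analytic isomorphism $M\to T^n$. By Proposition \ref{sharp} no such isomorphism is subanalytic, and none satisfies (a) with $n-4$ in place of $n-3$.
\end{example}

\begin{example}
Let $\Sigma$ be an exotic sphere of dimension $n\ge7$, with a compatible analytic structure. For every $r$ there is an arc-analytic isomorphism $\Sigma\to\Sp^n$ which, together with its inverse, is $r$-regular and analytic outside one point. Indeed, in the proof of Theorem \ref{main} we may take a point as the skeleton. By Proposition \ref{sharp} no single map works for all $r$.
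\end{example}

\begin{example}
For each $n\ge5$ there is a closed topological $n$-manifold that is not homeomorphic to any simplicial complex \cite{Ma}. By Theorem \ref{atlas} it has an arc-analytic atlas. By \cite{SY} it has no atlas with locally subanalytic changes of coordinates.
\end{example}

\section{Approximation lemmas.}\label{approx}

Manifolds are Hausdorff and second countable. They have no boundary unless we say otherwise. \emph{Smooth} means $C^\infty$. We say that a map $h$ is \emph{approximable} by maps of some class if, for every positive continuous function $\delta$ on its source, the class contains a map $h'$ with $\dist(h,h')<\delta$.

We use the following classical facts, see \cite{Gr}, \cite{Ca}, \cite[Chapter 2]{Hi}. Every smooth manifold has a compatible analytic structure. Every analytic manifold embeds as a closed analytic submanifold of some $\R^L$, and Cartan's Theorems A and B hold on it. In the strong $C^1$ topology the analytic maps are dense among the smooth maps, and the diffeomorphisms form an open set.

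From smoothing theory we need the classification theorem and the theorem that concordance implies isotopy, \cite[Essay IV, Theorem 10.1]{KS} and \cite[Essay I, Theorem 4.1]{KS}, in the following form. Cohomology is \v Cech cohomology.

\begin{thm}[Kirby--Siebenmann]\label{ks}
Let $Y$ be a topological manifold of dimension $n\ge5$, and put $G_i=\pi_i(\TO)$. Then $G_i=0$ for $i\le2$, and the following hold.
\begin{enumerate}
\item If $H^{i+1}(Y;G_i)=0$ for all $i$, then $Y$ has a smooth structure.
\item Let $Y$ be smooth. Let $h:Y\to Y'$ be a homeomorphism onto a smooth manifold which is a diffeomorphism near a closed set $A\subset Y$. If $H^i(Y,A;G_i)=0$ for all $i$, then $h$ is approximable by diffeomorphisms $Y\to Y'$ equal to $h$ on $A$.
\end{enumerate}
\end{thm}

We shall apply it to manifolds $Y$ such that
\begin{equation}\label{vanish}
H^i(Y;G)=0\quad\text{for all } i\ge3 \text{ and all abelian groups } G.
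\end{equation}

\begin{lem}\label{straight}
Let $h:Y\to Y'$ be a homeomorphism of analytic manifolds of dimension $n\ge5$, where $Y$ satisfies \eqref{vanish}.
\begin{enumerate}
\item The map $h$ is approximable by analytic isomorphisms.
\item Let $A\subset Y$ be a closed set which is a topological manifold with boundary and has contractible components. If $h$ is a diffeomorphism near $A$, then it is approximable by diffeomorphisms equal to $h$ on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The exact sequence of the pair gives $H^i(Y,A;G)=0$ for $i\ge3$, so (2) follows from Theorem \ref{ks}. For (1) take $A=\emptyset$ and approximate the resulting diffeomorphism by an analytic map.
\end{proof}

\begin{lem}\label{patch}
Let $h:X\to N$ be a homeomorphism of manifolds and let $T_i$ be disjoint open subsets of $X$. Let $h_i:T_i\to h(T_i)$ be homeomorphisms such that
$$
\dist(h_i(y),h(y))\le\dist(h(y),N\setminus h(T_i)),\qquad y\in T_i.
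$$
Then the map equal to $h_i$ on $T_i$, and to $h$ elsewhere, is a homeomorphism.
\end{lem}

\begin{proof}
This map is bijective. If $x\notin\bigcup T_i$ and $y\in T_i$, then $\dist(h_i(y),h(x))\le2\dist(h(y),h(x))$. So the map is continuous, and we conclude by invariance of domain.
\end{proof}

The last lemma is a form of Tognoli's relative approximation theorem \cite{To}. We give the proof because we need an estimate.

\begin{lem}\label{relative}
Let $Z$ be an analytic manifold and let $\I\subset\mathcal O_Z$ be an invertible sheaf of ideals with zero set $D$. Let $Z'\subset\R^L$ be a closed analytic submanifold and let $F_0:Z\to Z'$ be a diffeomorphism which is analytic near $D$. Let $\omega:Z\to[0,\infty)$ be a function such that near each point of $Z$ we have $\omega\ge|u|$ for some local generator $u$ of $\I$. Then there is an analytic isomorphism $F:Z\to Z'$ such that $F=F_0$ on $D$ and $|F-F_0|\le\omega$.
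\end{lem}

\begin{proof}
As the sheaf of sections of an analytic line bundle, $\I$ is generated by finitely many global sections. The sum $s$ of their squares is a section of $\I$ with zero set $D$. Locally $\omega$ is bounded below by a positive multiple of $s$. By a partition of unity there is a continuous $\delta>0$ such that $2\delta s\le\omega$.

The components of $F_0$ define global sections of $\mathcal O_Z/(s)$. By Theorem B they lift to an analytic map $G:Z\to\R^L$. Then $F_0=G+sg$ with $g$ smooth. Let $\rho$ be the nearest point retraction of a tubular neighborhood of $Z'$ onto $Z'$. It is analytic. Take an analytic map $g'$ close to $g$ in the strong $C^1$ topology, with $|g'-g|<\delta$. Then $F=\rho\circ(G+sg')$ is defined and close to $F_0$ in this topology, so it is an analytic isomorphism. Finally,
$$
|F-F_0|\le2|G+sg'-F_0|\le2\delta s. \qedhere
$$
\end{proof}

\section{Analytic arcs avoid a divergent horn.}\label{hornsection}

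Let $c\ge1$. We denote by $\B_\lambda$ the open ball of radius $\lambda$ centered at $0\in\R^c$. For $c\ge2$ we put
$$
C_\lambda=\{(t,w)\in\R\times\R^{c-1}:\ |w|<\lambda t\},
$$
and for $c=1$ we put $C_\lambda=\emptyset$. The next lemma squeezes the cone $C_2$ into a horn and separates this horn from all analytic arcs through the origin.

\begin{lem}\label{horn}
There are a homeomorphism $\theta$ of $\R^c$ fixing $0$, an analytic manifold $B$ and an analytic map $\beta:B\to\R^c$ with the following properties, where $E=\beta\inv(0)$.
\begin{enumerate}
\item The map $\beta$ induces an isomorphism $B\setminus E\to\R^c\setminus\{0\}$, and its components generate an invertible sheaf of ideals.
\item The map $\beta$ lifts arcs.
\item The closure of $\beta\inv(\theta(C_2))$ in $B$ does not meet $E$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c=1$ we take $\theta=\beta=\id$. Let $c\ge2$. By Borel's lemma there is a smooth map $\Gamma:\R\to\R^{c-1}$ whose Taylor series at $0$ is a divergent series $\sum_{i\ge1}\gamma_it^i$. Put $\Gamma_j(t)=\sum_{1\le i\le j}\gamma_it^i$.

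We define manifolds $B_j$ and maps $\beta_j:B_j\to\R^c$, with a chart $(t,w_j)\in\R\times\R^{c-1}$ of $B_j$ in which
\begin{equation}\label{chart}
\beta_j(t,w_j)=(t,\Gamma_j(t)+t^jw_j).
\end{equation}
Let $p_j$ denote the origin of this chart. We start with $B_0=\R^c$. The manifold $B_{j+1}$ is the blowing-up of $B_j$ at $p_j$, and its chart is given by $w_j=t(\gamma_{j+1}+w_{j+1})$. Then $B_j\setminus\{p_j\}$ is an open subset of $B_{j+1}\setminus\{p_{j+1}\}$. Let $B$ be the increasing union of these manifolds and let $\beta$ be the map induced by the $\beta_j$. It is an isomorphism over $\R^c\setminus\{0\}$, the set $E$ is nowhere dense, and $\beta$ factors through the blowing-up of the origin. This gives (1).

The constant arc at $0$ lifts because $E\ne\emptyset$. So for (2) it suffices to consider a non-constant arc $(t(s),w(s))$ which passes through $0$ at $s=0$. It lifts to each $B_j$. If one of these lifts does not pass through $p_j$ at $s=0$, then it is a lift to $B$. Otherwise \eqref{chart} gives, for every $j$,
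$$
w(s)=\Gamma_j(t(s))+t(s)^jw_j(s)
$$
with $w_j(s)$ analytic. For $j=1$ this shows that $t\not\equiv0$. After an analytic change of parameter, $t(s)=\pm s^m$. Then the Taylor series of $w$ is $\sum\gamma_i(\pm s^m)^i$, which diverges. This is a contradiction.

To define $\theta$, let $\rho_t$ be the identity of $\R^{c-1}$ for $t\le0$. For $t>0$ let $\rho_t$ be the radial homeomorphism of $\R^{c-1}$ such that
$$
|\rho_t(w)|=
\begin{cases}
e^{-1/t}|w| & \text{if } |w|\le2t,\\
|w|-2t+2te^{-1/t} & \text{if } |w|\ge2t.
\end{cases}
$$
Put $\theta(t,w)=(t,\Gamma(t)+\rho_t(w))$. Since $|\rho_t(w)-w|\le2|t|$, this bijection is continuous, hence a homeomorphism. We have
$$
\theta(C_2)=\{t>0,\ |w-\Gamma(t)|<2te^{-1/t}\}.
$$
If a sequence of points $(t,w)\in\theta(C_2)$ tends to $0$, then along it $w_j=t^{-j}(w-\Gamma_j(t))$ tends to $0$ for every $j$. So its lift to $B_j$ tends to $p_j$, and its lift to $B$ has no limit in $B_j\setminus\{p_j\}$. This shows (3).
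\end{proof}

\section{Straightening a homeomorphism along a skeleton.}\label{skeletonsection}

In this section $X$ is a topological manifold of dimension $n\ge5$, with a fixed metric.

\begin{defn}\label{skeleton}
A \emph{skeleton} in $X$ is a closed set $K$ with a filtration by closed sets $\emptyset=K_0\subset\dots\subset K_l=K$ and a locally finite partition into sets $S$, called \emph{cells}, subject to two conditions.
\begin{enumerate}
\item Each cell $S$ lies in some $K_j\setminus K_{j-1}$, and then $\overline S\setminus S\subset K_{j-1}$. We call $j$ the \emph{level} of $S$.
\item For each cell $S$ there are $c=c(S)\ge1$ and an open embedding $\tau_S:\R^{n-c}\times\R^c\to X$ such that
$$
\tau_S(\R^{n-c}\times\{0\})=S,\qquad \tau_S\inv(K)\subset\R^{n-c}\times(C_1\cup\{0\}).
$$
\end{enumerate}
\end{defn}

\begin{rem}\label{cap}
For $c\ge2$ we may replace $C_1$ in this definition by the cone over any proper closed subset of $\Sp^{c-1}$. Indeed, a homeomorphism of the sphere takes such a subset into $C_1\cap\Sp^{c-1}$.
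\end{rem}

Given a skeleton, we put
\begin{align*}
T_S&=\tau_S(\R^{n-c}\times\R^c), &
O_S&=\tau_S\big(\R^{n-c}\times(\B_2\setminus\overline C_1)\big)\setminus S,\\
W_S&=\tau_S\big(\R^{n-c}\times(\overline\B_2\setminus C_1)\big), &
A_S&=\tau_S\big(\R^{n-c}\times(\overline\B_1\setminus C_2)\big)\setminus S.
\end{align*}
Then $A_S\subset O_S\subset W_S\subset T_S$ and $W_S\cap K=S$. The set $O_S$ is open, $A_S$ is a manifold with boundary, and the components of both are contractible.

\begin{lem}\label{tubes}
The embeddings $\tau_S$ can be chosen so that each $T_S$ lies in a prescribed neighborhood of $S$ and the following hold.
\begin{enumerate}
\item[(T1)] The family $(T_S)$ is locally finite.
\item[(T2)] For compact $Q\subset\R^c$, the closure of $\tau_S(\R^{n-c}\times Q)$ lies in the union of this set and $\overline S\setminus S$.
\item[(T3)] If $S\ne S'$ have the same level, then $T_S\cap T_{S'}=\emptyset$. If $S'$ has lower level than $S$, then $T_S\cap W_{S'}=\emptyset$.
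\end{enumerate}
\end{lem}

\begin{proof}
Replace $\tau_S(a,b)$ by $\tau_S\big(a,\lambda(a)b/(1+|b|)\big)$, where $\lambda>0$ is continuous. This preserves condition (2) of Definition \ref{skeleton}. If $\lambda$ is small enough, then $T_S$ lies in a given neighborhood of $S$ and
$$
\dist(\tau_S(a,b),\tau_S(a,0))\le(1+|a|)\inv .
$$
This inequality implies (T2). The cells have a locally finite family of neighborhoods, so we also obtain (T1).

We arrange (T3) by induction on the level $j$. The cells of level $j$ are disjoint, locally finite and closed in $X\setminus K_{j-1}$, so they have disjoint neighborhoods. By (T1) and (T2), the union of the sets $W_{S'}$ of level less than $j$ is closed. Its intersection with $K$ is $K_{j-1}$. So these neighborhoods can be chosen disjoint from it.
\end{proof}

We fix such embeddings. By (T3), the sets $W_S$ are pairwise disjoint, and $T_S\cap K_{j-1}=\emptyset$ if $S$ has level $j$. From now on we assume that $X\setminus K$ satisfies \eqref{vanish}.

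With $\theta,B,\beta,E$ given by Lemma \ref{horn} for $c=c(S)$, put
$$
\chi_S(a,b)=\tau_S(a,\theta\inv(b)).
$$
We claim that $X\setminus K$ has an analytic structure for which $\chi_S\inv$ is an analytic chart on $O_S$, for every $S$. Indeed, by Theorem \ref{ks} there is a homeomorphism $h$ of $X\setminus K$ onto an analytic manifold. We approximate $h\circ\chi_S$ on $\chi_S\inv(O_S)$ by an analytic isomorphism onto $h(O_S)$, using Lemma \ref{straight}(1). We patch these maps by Lemma \ref{patch} and pull back the analytic structure. We fix the structure so obtained.

Next we construct an analytic manifold over $X$. By Lemma \ref{horn}(3),
$$
B^\circ=\beta\inv(\theta(\B_1))\setminus\overline{\beta\inv(\theta(C_2))}
$$
is an open neighborhood of $E$ in $B$. Put $Z_S=\R^{n-c}\times B^\circ$ and $D_S=\R^{n-c}\times E$. The map $p_S(a,z)=\chi_S(a,\beta(z))$ sends $D_S$ onto $S$. It is an analytic isomorphism of $Z_S\setminus D_S$ onto an open subset of $X\setminus K$ contained in $A_S$. We glue all the $Z_S$ to $X\setminus K$ by these isomorphisms, and obtain a space $Z$ with a continuous surjection
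$$
p:Z\to X.
$$
Two distinct points with the same image lie in the same $Z_S$, so $Z$ is Hausdorff. There are countably many cells, so $Z$ is an analytic manifold. The closed set $D=p\inv(K)$ satisfies $D\cap Z_S=D_S$. We identify $Z\setminus D$ with $X\setminus K$.

Call an open set $U\subset X$ \emph{admissible} if $U\setminus K$ satisfies \eqref{vanish} and $T_S\subset U$ for every cell $S$ that meets $U$. In particular $X$ is admissible. In the next proposition it is essential that $Z$ does not depend on $U$, $N$ or $h$.

\begin{prop}\label{key}
Let $U$ be admissible and let $h:U\to N$ be a homeomorphism onto an analytic submanifold $N\subset\R^L$. Let $\varepsilon:U\to(0,\infty)$ be continuous and let $r\ge1$. Then there is a homeomorphism $f:U\to N$ such that $|f-h|<\varepsilon$ and:
\begin{enumerate}
\item $f\circ p:p\inv(U)\to N$ is analytic, lifts arcs, and is an isomorphism over $f(U\setminus K)$;
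\item for every cell $S\subset U$ there is an analytic isomorphism $g_S$ of $\R^{n-c}\times\R^c$ onto an open subset of $N$ such that
$$
|f(\chi_S(a,b))-g_S(a,b)|\le|b|^{r+1}\qquad\text{for } |b|\le1.
$$
\end{enumerate}
\end{prop}

\begin{proof}
We discard the cells that do not meet $U$, and write $X,K,Z$ for $U$, $K\cap U$, $p\inv(U)$. Properties (T1)--(T3) are preserved.

Let $P_S=\chi_S(\R^{n-c}\times\overline\B_1)$. Define $\nu_S(\chi_S(a,b))=|b|^{r+1}$ on $P_S$, and $\nu_S=\infty$ outside $P_S$. For $0\le j\le l$ let $\omega_j$ be the minimum of $\varepsilon$ and of the $\nu_S$ over all cells of level at most $j$. Then
$$
\varepsilon=\omega_0\ge\omega_1\ge\dots\ge\omega_l\ge0 .
$$
By (T1) and (T2), $\omega_j$ is locally bounded below by a positive constant on $X\setminus K_j$. So it dominates a positive continuous function on this set. Put $\eta=1/(l+3)$.

\smallskip
\emph{Step 1: near the cells.} We construct homeomorphisms $h_0=h,h_1,\dots,h_l$ from $X$ to $N$. Suppose $h_{j-1}$ is given. For each cell $S$ of level $j$, Lemma \ref{straight}(1) approximates $h_{j-1}\circ\chi_S$ by an analytic isomorphism $g_S:\R^n\to h_{j-1}(T_S)$. The sets $T_S$ of level $j$ are disjoint and lie in $X\setminus K_{j-1}$. Put $h_j=g_S\circ\chi_S\inv$ on each of them, and $h_j=h_{j-1}$ elsewhere. If the approximations are close enough, then $h_j$ is a homeomorphism by Lemma \ref{patch}, and
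$$
|h_j-h_{j-1}|\le\eta\,\omega_{j-1}.
$$
By (T3), the later changes do not affect $W_S$. Hence $h_l=g_S\circ\chi_S\inv$ on $W_S$ for every cell $S$.

\smallskip
\emph{Step 2: outside the skeleton.} The set $A=\bigcup A_S$ is closed in $X\setminus K$ by (T1) and (T2). It is a manifold with boundary with contractible components, and $h_l$ is a diffeomorphism on its neighborhood $\bigcup O_S$. By Lemma \ref{straight}(2), we can approximate $h_l$ on $X\setminus K$ by a diffeomorphism onto $N\setminus h_l(K)$ which equals $h_l$ on $A$. We extend it by $h_l$ on $K$. This gives a bijection $H:X\to N$ such that $|H-h_l|\le\eta\,\omega_l$ and
\begin{equation}\label{onwedge}
H=g_S\circ\chi_S\inv\quad\text{on } A_S\cup S.
\end{equation}

\smallskip
\emph{Step 3: a second analytic structure on $Z$.} We keep the analytic structure of each $Z_S$, and on $X\setminus K$ we use the pull-back by $H$ of the structure of $N$. By \eqref{onwedge} these structures agree on the overlaps. Call the resulting analytic manifold $Z'$. The identity map $F_0:Z\to Z'$ is a diffeomorphism, and it is analytic on the neighborhood $\bigcup Z_S$ of $D$.

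The map $q=H\circ p:Z'\to N$ is analytic. Indeed, it is an isomorphism over the open set $N\setminus H(K)$, and
\begin{equation}\label{qformula}
q(a,z)=g_S(a,\beta(z))\quad\text{on } Z_S.
\end{equation}
It also lifts arcs. To see this it suffices to consider an analytic arc $\gamma$ with $\gamma(0)\in H(S)$ for some cell $S$. Near $s=0$ we have $\gamma(s)=g_S(a(s),b(s))$, with $a,b$ analytic and $b(0)=0$. By Lemma \ref{horn}(2), $b=\beta\circ z$ for an analytic arc $z$ in $B$. Since $z(0)\in E$, the arc $(a(s),z(s))$ lies in $Z_S$ for small $s$. By \eqref{qformula} it is a lift of $\gamma$.

\smallskip
\emph{Step 4: analytic approximation.} Embed $Z'$ as a closed analytic submanifold of a Euclidean space, including the components of $q$ among the coordinates. Let $\I\subset\mathcal O_Z$ be the ideal which on $Z_S$ is the $(r+1)$-th power of the ideal generated by the components of $\beta$, and which is the unit ideal outside $D$. It is invertible and its zero set is $D$.

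We check that $\omega=\eta\,\omega_l\circ p$ satisfies the assumption of Lemma \ref{relative}. This is clear outside $D$. Let $S$ have level $j$. Since $p(Z_S)\subset W_S$, condition (T3) gives $\omega_l=\min(\omega_{j-1},\nu_S)$ on $p(Z_S)$. Near a point of $S$ the function $\omega_{j-1}$ has a positive lower bound. Hence $\omega(a,z)=\eta|\beta(z)|^{r+1}$ near each point of $D_S$, as required.

Thus there is an analytic isomorphism $F:Z\to Z'$ which is the identity on $D$ and satisfies $|q\circ F-q|\le\omega$. Being bijective, $F$ maps $Z\setminus D$ onto itself. Put
$$
f=q\circ F\ \text{ on } X\setminus K,\qquad f=H\ \text{ on } K.
$$
Then $f:X\to N$ is a bijection and $f\circ p=q\circ F$. This proves (1).

We have $|f-H|\le\eta\,\omega_l$. Adding this to the estimates of Steps 1 and 2, we obtain
$$
|f-h_j|\le(l+2)\,\eta\,\omega_j,\qquad 0\le j\le l.
$$
For $j=0$ this gives $|f-h|<\varepsilon$. If $j$ is the level of $S$, then $h_j\circ\chi_S=g_S$ and $\omega_j\le\nu_S$, so it gives (2). By (2), $f$ is continuous at the points of $K$. It is continuous elsewhere by (1). By invariance of domain it is a homeomorphism.
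\end{proof}

\begin{cor}\label{transition}
Let $f_i:U_i\to N_i$, $i=1,2$, be two homeomorphisms given by Proposition \ref{key} for the same $r$. Then $f_2\circ f_1\inv$ is arc-analytic and $r$-regular on $f_1(U_1\cap U_2)$.
\end{cor}

\begin{proof}
A germ of analytic arc $\gamma$ in $f_1(U_1\cap U_2)$ can be written as $f_1\circ p\circ\tilde\gamma$ with $\tilde\gamma$ analytic. Its image $f_2\circ p\circ\tilde\gamma$ is analytic.

The map $f_2\circ f_1\inv$ is analytic outside $f_1(K\cap U_1)$. Let $\chi_S(v_0)$ be a point of a cell $S\subset U_1\cap U_2$. Put $y=f_1(\chi_S(v))$ and $y_0=f_1(\chi_S(v_0))$. By Proposition \ref{key}(2), there are analytic local isomorphisms $g_1,g_2$ such that $f_i(\chi_S(v))=g_i(v)+O(|v-v_0|^{r+1})$. Hence
$$
g_1\inv(y)=v+O(|v-v_0|^{r+1}).
$$
When $y\to y_0$ we have $v\to v_0$. Since $r\ge1$, it follows that $|v-v_0|=O(|y-y_0|)$. Therefore $f_2(f_1\inv(y))=g_2(g_1\inv(y))+O(|y-y_0|^{r+1})$.
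\end{proof}

\begin{rem}
Let $f:X\to N$ be given by Proposition \ref{key}. A germ of analytic arc in $Z$ at a point of $D_S$ either lies in $D_S$ or meets $D$ only at that point. So the set $f(K)$ is arc-symmetric, as are the non-analyticity loci in \cite{KP}. However, each $f(S)$ is arc-symmetric by itself, because no analytic arc reaches its frontier from inside. For subanalytic cells with non-empty frontier, the curve selection lemma rules this out.
\end{rem}

\section{Proofs of Theorems \ref{main} and \ref{atlas}.}\label{proofs}

For $n\le3$ every topological manifold is smoothable, and every homeomorphism of smooth manifolds is approximable by diffeomorphisms \cite{Mo}, \cite{Mu}. So in these dimensions both theorems hold with analytic maps. We assume that $n\ge5$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the topological manifold underlying $M$. Take a smooth triangulation of $M$ and let $K$ be its $(n-3)$-skeleton. The cells are the open simplices of $K$, and the filtration is by dimension. The open star of a cell $S$ of codimension $c$ is homeomorphic to the product of $S$ and the open cone over its link, which is a $(c-1)$-sphere. In this product $K$ corresponds to the product of $S$ and the cone over a proper subcomplex of the link. By Remark \ref{cap}, $K$ is a skeleton in the sense of Definition \ref{skeleton}. Its complement deformation retracts onto the dual $2$-skeleton, so it satisfies \eqref{vanish}.

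Embed $M$ and $N$ in Euclidean spaces. After decreasing $\varepsilon$ we may assume that the metric on $N$ is the Euclidean distance. Proposition \ref{key}, applied to the identity, gives a homeomorphism $f_1:X\to M$. Applied to $h\circ f_1$ and $\varepsilon\circ f_1$, it gives $f_2:X\to N$. Put $f=f_2\circ f_1\inv$. Then $|f-h|<\varepsilon$. By Corollary \ref{transition}, $f$ is an arc-analytic isomorphism and satisfies (b). It satisfies (a) and (c) with the closed set $f_1(K)$ and the map $\pi=f_1\circ p$.
\end{proof}

A topological manifold $X$ need not have a triangulation, so for Theorem \ref{atlas} we obtain a skeleton from handles. Choose a metric on $X$ such that every ball of radius $1$ is relatively compact and lies in the domain of a chart. Put $m=(n+1)(n+2)$.

Let $\D^c$ denote the closed unit ball of $\R^c$. A \emph{handle of index $c$} attached to a manifold with boundary $Y\subset X$ is a subset of $X$, identified with $\D^c\times\D^{n-c}$, that meets $Y$ in $\Sp^{c-1}\times\D^{n-c}\subset\partial Y$. We require that this inclusion extend to an open embedding of $\Sp^{c-1}\times\R^{n-c}$ in $\partial Y$. The following is a standard consequence of topological handlebody theory.

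\begin{lem}\label{handles}
Let $0<\delta<1$. There are closed subsets $\emptyset=Y_0\subset\dots\subset Y_m=X$, which are $n$-manifolds with boundary, such that for each $j$ one of the following holds:
\begin{enumerate}
\item there is a homeomorphism $Y_j\to Y_{j+1}$ moving points by less than $\delta$;
\item $Y_{j+1}$ is obtained from $Y_j$ by attaching a locally finite family of disjoint handles of diameter less than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two results, see \cite[Essay III]{KS}, and \cite{Q}, \cite[Chapter 9]{FQ} for the cases involving dimension four. The first is topological transversality. It implies that a compact subset of a manifold with boundary has arbitrarily small compact neighborhoods whose frontiers are proper bicollared hypersurfaces. The second concerns a compact manifold $W$ of dimension $n\ge5$ and a compact locally flat submanifold $\partial_0W\subset\partial W$ of codimension zero. It says that $W$ is obtained from a collar of $\partial_0W$ by attaching finitely many handles in order of increasing index, the handles of the same index being disjoint.

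By Ostrand's theorem \cite{Os}, $X$ is covered by $n+1$ discrete families of open sets $V_\alpha$ of diameter less than $\delta$. Choose compact sets $Q_\alpha\subset V_\alpha$ that still cover $X$. Suppose we have constructed a manifold $Y$, with locally flat boundary, containing the $Q_\alpha$ of the first $i$ families. For each $\alpha$ in the next family, the first result gives a compact neighborhood $W_\alpha\subset V_\alpha$ of $Q_\alpha\setminus\Int Y$ in $X\setminus\Int Y$. We apply the second result with $\partial_0W_\alpha=W_\alpha\cap\partial Y$. We then pass from $Y$ to $Y\cup\bigcup W_\alpha$ by one step of type (1), which adds the collars, and $n+1$ steps of type (2).
\end{proof}

By the \emph{strata} of a skeleton $K$ we mean its cells and the components of its complement.

\begin{lem}\label{fine}
Let $0<\delta<1$. Then $X$ has a skeleton $K$ with at most $m$ levels such that each component of $X\setminus K$ is homeomorphic to $\R^n$, and the strata form a locally finite family of sets of diameter at most $(6m+1)\delta$.
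\end{lem}

\begin{proof}
Take the $Y_j$ of Lemma \ref{handles}. We construct by induction a skeleton $K^j$ in $\Int Y_j$, with at most $j$ levels, such that:
\begin{itemize}
\item the components of $\Int Y_j\setminus K^j$ are homeomorphic to $\R^n$;
\item the strata are locally finite in $Y_j$ and have diameter at most $(6j+1)\delta$;
\item the closure $\overline{K^j}$ meets $\partial Y_j$ in a nowhere dense subset of $\partial Y_j$.
\end{itemize}
In a step of type (1) we transport $K^j$ by the homeomorphism. Consider a step of type (2). The interior of a handle of index $0$ will be a new component of the complement of the skeleton.

Let $\mathcal H=\D^c\times\D^{n-c}$ be a handle of index $c\ge1$, and put $\Pi=\R^{n-c}\times[0,\infty)$. Using a collar, extend the attaching map to an open embedding $e:\Sp^{c-1}\times\Pi\to Y_j$ with image in the $\delta$-neighborhood of $\mathcal H$. We choose these images disjoint and locally finite for the different handles. By the third condition there are a non-empty open set $\Delta\subset\Sp^{c-1}$, a closed ball $\D'\subset\R^{n-c}$ and $t_0>0$ such that
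\begin{equation}\label{free}
e(\Delta\times\D'\times[0,t_0])\cap\overline{K^j}=\emptyset.
\end{equation}
For $c=1$ we can and do take $\Delta=\Sp^0$, since a union of two nowhere dense sets is nowhere dense.

Let $\Omega=\Pi\cup(\D^{n-c}\times[-1,0])$. Extend $e$ to a map $\hat e:\Sp^{c-1}\times\Omega\to Y_j\cup\mathcal H$ by
$$
\hat e(v,a,t)=((1+t)v,a)\in\mathcal H,\qquad a\in\D^{n-c},\ -1\le t\le0 .
$$
There is a homeomorphism $\varphi:\Pi\to\Omega$, equal to the identity outside a compact set, that takes $\D'\times\{0\}$ onto $\D^{n-c}\times\{-1\}$. Define $\sigma:Y_j\to Y_{j+1}$ as $\hat e\circ(\id\times\varphi)\circ e\inv$ on the image of each $e$, and as the inclusion elsewhere.

The map $\sigma$ is proper and moves points by at most $3\delta$. Its image is $Y_{j+1}$ without the handles of index $0$. Its only non-trivial fibers are the spheres $e(\Sp^{c-1}\times\{a\}\times\{0\})$, $a\in\D'$, which are collapsed to the points of $\{0\}\times\D^{n-c}\subset\mathcal H$. It restricts to an open embedding of $\Int Y_j$. The complement of $\sigma(\Int Y_j)$ in $\Int Y_{j+1}$ consists of the interiors of the handles of index $0$ and of the sets
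$$
S_{\mathcal H}=\{0\}\times\Int\D^{n-c}\subset\mathcal H .
$$

Put $K^{j+1}=\sigma(K^j)\cup\bigcup S_{\mathcal H}$. The $S_{\mathcal H}$ are closed in $\Int Y_{j+1}$, and we declare them to be the cells of level $1$. The images of the old cells are the remaining cells, with their levels raised by one and their embeddings composed with $\sigma$. For $S_{\mathcal H}$ we use the open embedding
$$
\tau(a,tv)=\sigma(e(v,a,t)),\qquad a\in\Int\D',\quad 0\le t<t_0,\quad v\in\Sp^{c-1}.
$$
By \eqref{free}, $\tau(a,tv)\notin K^{j+1}$ if $t>0$ and $v\in\Delta$. After rescaling $a$ and $t$, and by Remark \ref{cap}, this gives condition (2) of Definition \ref{skeleton}. So $K^{j+1}$ is a skeleton.

The first two inductive conditions follow from the properties of $\sigma$. For the third, note that $\sigma$ is a homeomorphism onto its image outside the collapsed spheres, and that each set $\{0\}\times\partial\D^{n-c}$ is nowhere dense in $\partial Y_{j+1}$. This completes the induction, and we take $K=K^m$.
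\end{proof}

\begin{proof}[Proof of Theorem \ref{atlas}]
Choose $\delta$ such that $(m+1)(6m+1)\delta<1$, and let $K$ be given by Lemma \ref{fine}. Then $X\setminus K$ satisfies \eqref{vanish}. For a stratum $S$, let $V_S$ be the union of all strata whose closures meet $S$. By local finiteness it is a neighborhood of $S$. In Lemma \ref{tubes} we choose $T_S\subset V_S$ for every cell $S$.

For $x\in X$ consider the chains of strata $S_0,S_1,\dots,S_k$ such that $x\in S_0$, $S_{i+1}\ne S_i$ and $\overline{S_{i+1}}\cap S_i\ne\emptyset$. Let $U_x$ be the union of all strata that occur in such chains. Together with each of its strata $S$, this set contains $V_S$. Hence it is open and contains $T_S$ for each cell $S$ that meets it. Moreover, $U_x\setminus K$ is a disjoint union of copies of $\R^n$. So $U_x$ is admissible.

The level increases strictly along a chain, and a component of $X\setminus K$ can only be its last term. So a chain has at most $m+1$ terms, and $U_x$ lies in the ball of radius $1$ centered at $x$. Hence $U_x$ is homeomorphic to an open set $N_x\subset\R^n$. Proposition \ref{key} gives a homeomorphism $f_x:U_x\to N_x$. By Corollary \ref{transition}, the charts $(U_x,f_x)$, $x\in X$, form the required atlas.
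\end{proof}

\end{document}
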